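# No Single-Letter Region for Secure Transmission with Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distortion-equivocation region for sending a source over a wiretap channel is known when the legitimate receiver has the less noisy side information, or when the eavesdropper has the less noisy channel. We prove that the remaining case has no single-letter characterization with auxiliary variables of bounded cardinality, even when the source is a uniform bit and all four channels are binary symmetric. The scalar quadratic Gaussian region likewise has no closed form, and is not given by any finite-dimensional optimization built from algebraic operations, exponentials and logarithms. Both results follow from a coding theorem for weak signals, in which the optimal leakage is a staircase with infinitely many steps. The $k$th step is attained by a hybrid scheme whose analog part has degree $k$, and a new converse shows that no code can imitate a fractional degree. The steps are determined exactly for binary sources, and for Gaussian sources in the limit of a high-SNR main channel.

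## I. Introduction

A sender (Alice) describes a memoryless source to a receiver (Bob) over a noisy channel that is overheard by an eavesdropper (Eve). Each receiver also holds its own noisy observation of the source. Alice must meet a distortion level at Bob while keeping the equivocation at Eve as large as possible.

This problem joins the theory of secrecy [1]–[3] to source coding with side information [4]. Merhav [5] solved it when Eve is degraded in both respects. Villard, Piantanida and Shamai [6], [7] gave general bounds, and proved that separation is optimal if Bob has the less noisy side information or Eve the less noisy channel. For the opposite situation, where Bob has the better channel and Eve the better side information, they introduced a hybrid digital/analog scheme. They proved it optimal for Gaussian sources when Bob has no side information, and left the rest of this case open. Gaussian hybrid schemes with side information at Bob were also studied in [8].

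Whether memoryless problems must have single-letter solutions is an old question [9]. Particular candidate regions have been refuted [10], [11], and Hermite perturbations have been used to refute the optimality of Gaussian inputs [12]. Agarwal [13] excluded a whole class of formulas, but for channels with memory. Conversely, Li [14] showed that single-letter formulas exist in great generality if nested quantifiers over variables with unbounded alphabets are allowed. Some restriction, such as the usual cardinality bounds, is therefore needed for a negative result.

In this paper, we show that the open case of [6] has no solution of the usual kind, already for binary symmetric and for scalar Gaussian models. Section II gives the setting and Section III the main results. The converse is proved in Section IV. Section V describes hybrid coding on blocks, which is applied to Gaussian sources in Section VI and to binary sources in Section VII.

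### Notations

Logarithms are natural, and $[m]=\{1,\dots,m\}$. Relative entropy is denoted by $\mathrm{KL}(\cdot\|\cdot)$. When its arguments are conditional laws, it is averaged over the conditioning variables. The Euclidean norm is $\|\cdot\|$, and $\|F\|_2^2=\mathbb E\|F\|^2$ for a random vector $F$. Markov chains are written $U-V-W$.

## II. Problem Definition and Prior Results

### A. Problem Definition

We treat two models in parallel. Each has a reference law $\gamma$ and memoryless channels $K_r$, $r\in[0,1]$. The same symbols denote their products over any number of letters.

- *Binary model.* The law $\gamma$ is uniform on $\{\pm1\}$, and $K_r$ flips its input with probability $(1-r)/2$. Distortion is Hamming distance.
- *Gaussian model.* The law $\gamma$ is $\mathcal N(0,1)$, and $K_r$ maps $a$ to $ra+\sqrt{1-r^2}\,\xi$ with $\xi\sim\gamma$. Distortion is squared error.

In both models, $K_r$ is reversible with respect to $\gamma$, and $K_rK_{r'}=K_{rr'}$.

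The source $A^n$ has law $\gamma$. Bob's and Eve's side informations $B^n$ and $E^n$ are its images through $K_{\sqrt b}$ and $K_{\sqrt\lambda}$. Their channel outputs $Y^n$ and $Z^n$ are the images of the input $X^n$ through $K_{\sqrt y}$ and $K_{\sqrt z}$. All noises are independent. The case left open in [6] is
$$0<b<\lambda<1,\qquad 0<z<y<1. \tag{1}$$
Up to scaling, the Gaussian model is that of [6, Sec. IV], with
$$b=\frac1{1+P_B},\quad \lambda=\frac1{1+P_E},\quad y=\frac P{P+P_Y},\quad z=\frac P{P+P_Z}.$$

**Definition 1 (Achievability).** A pair $(D,\Delta)$ belongs to the distortion-equivocation region $\mathcal R^*$ if, for every $\varepsilon>0$, there are a length $n$, a stochastic encoder $P_{X^n|A^n}$ and a decoder $\hat A^n(B^n,Y^n)$ with mean per-letter distortion at most $D+\varepsilon$ and
$$\tfrac1nH(A^n|E^nZ^n)\ge\Delta-\varepsilon,\qquad \tfrac1n\|X^n\|_2^2\le1+\varepsilon .$$
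In the Gaussian model, $H$ is differential entropy. The *optimal leakage* at distortion $D$ is
$$L=H(A|E)-\sup\{\Delta:(D,\Delta)\in\mathcal R^*\}.$$
It is the least achievable value of $\frac1nI(A^n;Z^n|E^n)$.

In the binary model we always take $D=0$. Let $R$ be the Wyner–Ziv rate, namely $H(A|B)$ in the binary model and $\frac12\ln\frac{1-b}D$ in the Gaussian model. Let $C(t)$ be the capacity of $K_{\sqrt t}$. In both models, $C(t)\sim t/2$ as $t\to0$. The secrecy capacity is $C_s=C(y)-C(z)$.

**Definition 2 (Finite formula).** A subset of $\mathbb R^d$ has a *finite formula* if it can be defined with real constants, $+$, $\times$, $<$, $\exp$, logical connectives and finitely many quantifiers over real variables.

For fixed source and channel alphabets, every single-letter region with bounded auxiliary alphabets has a finite formula in the parameters and rates jointly. Indeed, the joint law is a finite list of reals, Markov chains are polynomial equations, and entropies are expressed with logarithms (cf. [15]). Unions, intersections, closures and convex hulls are all allowed. The same holds for $\ell$-letter regions with $\ell$ fixed, and for optimizations of log-determinants over covariance matrices of bounded size.

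We use one fact about this class.

**Wilkie's theorem [16].** *A subset of $\mathbb R$ with a finite formula is a finite union of points and intervals.*

### B. Prior Results

Suppose $C_s<R\le C(y)$. A Wyner–Ziv code followed by a wiretap code leaks at most the unprotected rate $R-C_s$ [6, Thm. 1]. We measure the best possible improvement on this by the *gain*
$$\Gamma=1-\frac L{R-C_s}.$$
For the Gaussian model with $b=0$, the optimality theorem [6, Thm. 4] reads
$$L=\tfrac12\ln\big(\lambda+(1-\lambda)e^{2(R-C_s)}\big).$$
Thus $\Gamma\to\lambda$ as the unprotected rate vanishes. We show next that even very weak side information at Bob changes this limit.

## III. A Staircase Law for Secure Transmission

### A. Main Results

Fix $\lambda,\sigma\in(0,1)$ and $\kappa>1$, and consider the regime
$$z=b^\kappa,\qquad R=C(y)-\sigma C(z),\qquad b\to0. \tag{2}$$
In the binary model, the second equation determines $y$, and $y\to1$. In the Gaussian model, $y\in(0,1)$ is fixed and the equation determines $D$. For small $b$, condition (1) holds and $R-C_s=(1-\sigma)C(z)$.

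**Theorem 1 (Staircase law).** *Let $k\ge2$ be an integer and let $k-1<\kappa<k$. In the regime (2):*

*(i) in the binary model, $\ \lim_{b\to0}\Gamma=\lambda^k$;*

*(ii) in the Gaussian model, $\ (y\lambda)^k\le\liminf_{b\to0}\Gamma\le\limsup_{b\to0}\Gamma\le\lambda^k$.*

The two Gaussian bounds meet as Bob's SNR grows, that is, as $y\to1$. We do not determine the limit at fixed $y$.

**Theorem 2 (No finite formula).** *In neither model does the set of tuples $(b,\lambda,y,z,D,\Delta)$ satisfying (1) and $(D,\Delta)\in\mathcal R^*$ have a finite formula.*

Hence no inner or outer bound with a fixed number of letters and bounded auxiliary alphabets is tight for all binary symmetric instances. In the Gaussian model, no bound evaluated with jointly Gaussian auxiliaries of bounded dimension is always tight, with or without time sharing. Theorem 2 does not exclude formulas with unrestricted auxiliary alphabets, nor numerical approximation.

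The following heuristic explains the steps. Since Bob operates within $C(z)$ of capacity, his channel output must be almost independent of his side information. Alice would like the opposite at Eve, who learns nothing from a signal that she can already predict. For a function of the source of degree $j$, a fraction $b^j$ of the power can be predicted from $B^n$, and a fraction $\lambda^j$ from $E^n$. Bob needs $b^j\lesssim b^\kappa$, so the best degree is $\lceil\kappa\rceil$.

### B. Proof of Theorem 2

Suppose that the set has a finite formula, and fix $\lambda=\sigma=\frac12$. Suprema and limits are expressed with real quantifiers. So the graph of $\Gamma$ under the constraints (2) has a finite formula. So does the graph of
$$g(\kappa)=\lim_{b\to0}\Gamma\quad\text{(binary)},\qquad g(\kappa)=\lim_{y\to1}\limsup_{b\to0}\Gamma\quad\text{(Gaussian)},$$
defined for those $\kappa>1$ at which the limit exists.

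Consider the set of values $v$ such that $g=v$ on some nonempty open interval. It has a finite formula too. By Theorem 1 it equals $\{2^{-k}:k\ge2\}$, which is infinite and contains no interval. This contradicts Wilkie's theorem. ∎

*Remark 1.* The proof applies unchanged if Definition 2 is enlarged by any functions for which the conclusion of Wilkie's theorem remains true, that is, in every o-minimal expansion of the real exponential field.

## IV. Converse: Codes Have No Fractional Degree

In this section $A,B,E,X,Y,Z$ stand for sequences of length $n$. No constant depends on $n$.

For $p\in[0,1]$, let $A^{[p]}$ be the following noisy copy of $A$, with noise independent of everything else. In the binary model, each letter is kept with probability $p$ and erased otherwise. In the Gaussian model, $A^{[p]}$ is the image of $A$ through $K_{\sqrt p}$. If $p\le p'$, then $A^{[p]}$ is a degraded version of $A^{[p']}$.

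The difficulty is that Eve conditions on her channel output. This destroys the product structure of the source, so the notion of degree is not directly available. We first restore a product structure at a bounded cost in information. We then iterate the resulting coupling to reach Bob's weak observation.

### A. A Coupling That Detects Low Degree

The next proof combines the copy construction of Zhang and Yeung [17] with the Efron–Stein decomposition [18].

**Lemma 1.** *Let $\lambda,\eta,\delta\in(0,1)$ and let $k\ge1$ be an integer. There are $\rho\in(0,\frac12]$ and $c_1<\infty$, depending only on these numbers, with the following property. Let $W$ be a random vector with $I(A;W)<\infty$. Let $F=f(A,W)$ satisfy $0<\|F\|_2<\infty$ and*
$$\big\|\mathbb E[F|A^{[\lambda]},W]\big\|_2^2\ge(\lambda^k+\eta)\|F\|_2^2. \tag{3}$$
*Then there are $r\in[0,\rho]$ and a random vector $A'$ such that $(A,A',W)$ and $(A',A,W)$ have the same law, and*
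$$\mathrm{KL}\big(P_{A'|AW}\,\|\,K_r(\cdot|A)\big)\le c_1I(A;W), \tag{4}$$
$$\mathbb E\langle f(A,W),f(A',W)\rangle\ge\rho^{\,k-1+\delta}\|F\|_2^2. \tag{5}$$

*Proof.* Normalize $\|F\|_2=1$, so that $\lambda^k+\eta\le1$. Choose $\lambda_1\in(\lambda,1)$ with $\lambda_1^k\le\lambda^k+\eta/4$. Choose an integer $m\ge6$ so large that $\rho=3/m$ satisfies
$$\tfrac\eta4m^{1-k}\ge\rho^{\,k-1+\delta}.$$
Finally, choose $M$ so large that
$$\Pr\{\mathrm{Bin}(M,\lambda_1)<\lambda M\}\le\tfrac\eta4,\qquad \Pr\{\mathrm{Bin}(M,\tfrac2m)>\rho M\}\le\tfrac\eta4m^{1-k}. \tag{6}$$

*1) Splitting the source.* Let $G_1,\dots,G_M$ be independent sequences with law $\gamma$. In the Gaussian model, let $J$ be constant and put $A=M^{-1/2}\sum_iG_i$. In the binary model, let $J=(J_1,\dots,J_n)$ be independent uniform labels in $[M]$, and take the $l$th letter of $A$ from $G_{J_l}$. Generate $W$ from $A$ by $P_{W|A}$.

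For $S\subseteq[M]$, both constructions have two properties. The pair $(J,G_S)$ determines a version of $A^{[|S|/M]}$. Redrawing the $G_i$ with $i\notin S$ independently passes $A$ through $K_{|S|/M}$.

*2) Copying.* For $i=1,\dots,M$ in turn, replace $G_i$ by $m$ copies $G_{i,1},\dots,G_{i,m}$. The copies are drawn independently from the conditional law of $G_i$ given all the other variables present, including $W$, $J$ and the earlier copies. By induction, for every $x\in[m]^M$,
$$(W,J,G_{1,x_1},\dots,G_{M,x_M})\ \text{ has the law of }\ (W,J,G_1,\dots,G_M). \tag{7}$$

Consider the relative entropy between the current joint law and the product of the marginals of $W$, $J$ and the individual $G$'s. Initially it equals $I(W;JG_1\cdots G_M)=I(A;W)$. Before step $i$, the chain rule splits it as $d_0+d_1$, where $d_1$ is the conditional term of $G_i$ given the rest. After step $i$ it equals $d_0+md_1$. So at the end it is at most $m^MI(A;W)$.

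*3) Counting degrees.* Let $A^x$ be the source built from $(J,G_{1,x_1},\dots,G_{M,x_M})$, and let $\Phi(x)=f(A^x,W)$. This is a random function on the product space $[m]^M$. Let $\Phi_S$ be its average over the coordinates outside $S$.

Let $x$ be uniform, and let $S$ contain each index independently with probability $p$. Obtain $x'$ from $x$ by redrawing the coordinates outside $S$ uniformly. Apply the Efron–Stein decomposition to each realization of $\Phi$, and let $w_j\ge0$ be the expected squared norm of the part of degree $j$. Then $\sum_jw_j=1$ by (7), and
$$\mathbb E\|\Phi_S(x)\|^2=\mathbb E\langle\Phi(x),\Phi(x')\rangle=\sum_jw_jp^j. \tag{8}$$

For fixed $S$, let $u_S(x)$ be the function $\mathbb E[F|J,G_S,W]$ evaluated at $(J,(G_{i,x_i})_{i\in S},W)$. It depends on $x$ only through $x_S$. Therefore, by (7),
$$\mathbb E\|\Phi_S(x)\|^2\ge2\,\mathbb E\langle\Phi(x),u_S(x)\rangle-\mathbb E\|u_S(x)\|^2=\big\|\mathbb E[F|J,G_S,W]\big\|_2^2 .$$
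By (3) and degradedness, the right side is at least $\lambda^k+\eta$ when $|S|\ge\lambda M$. Taking $p=\lambda_1$ in (8) and using (6) gives $\sum_jw_j\lambda_1^j\ge\lambda^k+3\eta/4$. The degrees $j\ge k$ contribute at most $\lambda_1^k$. Hence
$$\sum_{j\le k-1}w_j\ge\eta/2.$$

*4) Choosing a pair.* Now take $p=1/m$. Then (8) is at least $\frac\eta2m^{1-k}$. The vectors $x$ and $x'$ agree in each coordinate independently, with probability at most $2/m$. For every fixed pair, $\mathbb E\langle\Phi(x),\Phi(x')\rangle\le1$. By (6), some fixed pair $(x,x')$ therefore agrees in a fraction $r\le\rho$ of its coordinates and satisfies
$$\mathbb E\langle\Phi(x),\Phi(x')\rangle\ge\tfrac\eta4m^{1-k}\ge\rho^{\,k-1+\delta}.$$

Let $(A,A')$ be $(A^x,A^{x'})$ in uniformly random order. By (7), the law of $(A,W)$ is the given one. The symmetry and (5) are clear. Under the product law of step 2, the triple $(W,A,A')$ has law $P_W\otimes\gamma\otimes K_r$. Data processing and the chain rule give (4) with $c_1=m^M$. ∎

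### B. Simulating the Coupling from Bob's Side Information

The next lemma says that a law close to $K_r(\cdot|a)$ can be produced from a cleaner observation of $a$ with little extra help. It is an entropic form of reverse hypercontractivity [19], [20], with a crude constant. We include a direct proof.

**Lemma 2.** *Let $0<\theta<1$, $0\le\tau\le\frac12$ and $r=\tau\theta$. Fix a sequence $a$ and a law $\nu$ with $\mathrm{KL}(\nu\|K_r(\cdot|a))<\infty$, and let $B\sim K_\theta(\cdot|a)$. One can generate $A^*\sim\nu$ from $B$, measurably in $(a,\nu)$, so that*
$$\mathrm{KL}\big(P_{A^*|B}\,\|\,K_\tau(\cdot|B)\big)\le24\,\mathrm{KL}\big(\nu\,\|\,K_r(\cdot|a)\big).$$

*Proof. Binary model.* Generate the letters in order. Write the conditional mean of the $i$th letter under $\nu$, given the previous letters, as $ra_i+u_i$. Put
$$\pi_i=\frac{|u_i|}{1-ra_i\operatorname{sgn}u_i}\le\min\{1,2|u_i|\}.$$
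Draw $A_i^*$ with mean $(1-\pi_i)\tau B_i+\pi_i\operatorname{sgn}u_i$. The letter $B_i$ is independent of the previous letters of $A^*$, and averaging over it gives the mean $ra_i+u_i$. Thus $A^*\sim\nu$.

The mean used differs from $\tau B_i$ by at most $3|u_i|$. Bounding relative entropy by $\chi^2$-divergence, letter $i$ costs at most $9u_i^2/(1-\tau^2)\le12u_i^2$. Pinsker's inequality and the chain rule give $\sum_i\mathbb Eu_i^2\le2\,\mathrm{KL}(\nu\|K_r(\cdot|a))$.

*Gaussian model.* Use the coordinates $B_0=(B-\theta a)/\sqrt{1-\theta^2}$ and $(A^*-ra)/\sqrt{1-r^2}$. Then $K_r(\cdot|a)$ becomes $\gamma$, and $\nu$ becomes a law $\nu_0$. The channel $K_\tau$ becomes $K_c$, with $c=\tau\sqrt{(1-\theta^2)/(1-r^2)}\le\frac12$.

Draw $U$ from $B_0$ through $K_c$. Let $U'$ be its image under the Knothe–Rosenblatt map from $\gamma$ to $\nu_0$, which applies the monotone rearrangement to one coordinate after another. Talagrand's inequality [21], applied to each conditional law, gives
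$$\|U'-U\|_2^2\le2\,\mathrm{KL}(\nu_0\|\gamma).$$
Expanding the Gaussian densities and using $\mathbb E[B_0|U]=cU$, we get
$$\mathbb E\ln\frac{K_c(U'|B_0)}{\gamma(U')}=I(B_0;U)-\frac{c^2}{2(1-c^2)}\|U'-U\|_2^2 .$$
Since $I(B_0;U')\le I(B_0;U)$, it follows that
$$\mathrm{KL}(P_{U'|B_0}\|K_c)=I(B_0;U')+\mathrm{KL}(\nu_0\|\gamma)-\mathbb E\ln\frac{K_c(U'|B_0)}{\gamma(U')}\le\frac{\mathrm{KL}(\nu_0\|\gamma)}{1-c^2}.$$
Take $A^*=ra+\sqrt{1-r^2}\,U'$. ∎

**Proposition 1.** *There are $c_2,c_3>0$, depending only on $\lambda,\eta,\delta,k$, with the following property. Let $F$ and $W$ satisfy the hypotheses of Lemma 1. Let $b\in(0,1)$, and let $B$ be the image of $A$ through $K_{\sqrt b}$, with $B-A-W$. Then one can generate $A^*$ from $(A,B,W)$ and fresh randomness so that*
$$I(A;A^*|BW)\le c_2\ln(2/b)\,I(A;W),\qquad \big\|\mathbb E[F|A^*,W]\big\|_2^2\ge c_3\,b^{\,k-1+\delta}\|F\|_2^2.$$

*Proof.* Normalize $\|F\|_2=1$. Let $\ell$ be the least integer with $\rho^\ell\le\sqrt b/2$. Then $\ell=O(\ln(2/b))$ and $\rho^\ell>\rho\sqrt b/2$. Starting from $A^{(0)}=A$, run $\ell$ steps of the Markov chain with kernel $P_{A'|AW}$ from Lemma 1, keeping $W$ fixed.

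This chain is stationary and reversible, so its transition operator $\mathsf P$ is self-adjoint on $L^2(P_{AW})$. Jensen's inequality for the spectral measure of $f$, together with (5), gives
$$\big\|\mathbb E[F|A^{(\ell)},W]\big\|_2^2=\langle f,\mathsf P^{2\ell}f\rangle\ge\langle f,\mathsf Pf\rangle^{2\ell}\ge(\rho^2b/4)^{k-1+\delta}.$$
By (4), stationarity, the chain rule and data processing,
$$\mathrm{KL}\big(P_{A^{(\ell)}|AW}\,\|\,K_{r^\ell}(\cdot|A)\big)\le\ell c_1I(A;W).$$

For each value $(a,w)$, apply Lemma 2 with $\theta=\sqrt b$, $\tau=r^\ell/\sqrt b$ and $\nu=P_{A^{(\ell)}|A=a,W=w}$. Then $(A,W,A^*)$ has the law of $(A,W,A^{(\ell)})$, which proves the second claim. The first follows from
$$I(A;A^*|BW)\le\mathrm{KL}\big(P_{A^*|ABW}\,\|\,K_\tau(\cdot|B)\big)\le24\,\ell c_1I(A;W).\qquad∎$$

### C. Proof of the Upper Bounds in Theorem 1

Fix $\eta\in(0,1)$ and $0<\delta<\kappa-k+1$. Take $b$ small, and then $\varepsilon$ small depending on $b$. Consider a code as in Definition 1 with $I(A;Z|E)\le n(L+\varepsilon)$.

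*1) Constraint at Bob.* We have $I(A;Y|B)\ge n(R-\varepsilon')$, where $\varepsilon'\to0$ as $\varepsilon\to0$. This follows from Fano's inequality applied to each letter in the binary model, and from the maximum-entropy bound in the Gaussian model. In both models,
$$I(A;Y|B)=I(X;Y|B)-I(X;Y|A),$$
$$I(X;Y|B)=nC(y)+\tfrac y2\big(\|X\|_2^2-n\big)-\mathrm{KL}(P_{Y|B}\|\gamma).$$
With (2), this yields
$$\mathrm{KL}(P_{Y|B}\|\gamma)+I(X;Y|A)+\tfrac y2\big(n-\|X\|_2^2\big)\le n(\sigma C(z)+\varepsilon').$$
The third term is at least $-n\varepsilon$, and $\sigma C(z)<z$ for small $z$. Hence
$$\mathrm{KL}(P_{Y|B}\|\gamma)\le nz,\qquad I(X;Y|A)\le n(\sigma C(z)+\varepsilon+\varepsilon'),\qquad n\big(1-\tfrac{2z}y\big)\le\|X\|_2^2\le2n. \tag{9}$$

*2) Replacing Eve's observations.* Let $W_t=\sqrt t\,X+\xi$, where $\xi$ is an independent standard Gaussian vector. Put $z'=\frac14\ln(1+4z)\le z$. We claim that $Z$ is less noisy than $W_{z'}$, and that $A^{[\lambda]}$ is less noisy than $E$. In the Gaussian model, both claims hold by degradedness.

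For binary inputs, one channel is less noisy than another if the difference of their mutual informations is concave in the input mean $\mu$ [22]. For output densities $v_\pm$, the negative second derivative of the mutual information is
$$\int\frac{(v_+-v_-)^2}{2(1+\mu)v_++2(1-\mu)v_-}.$$
This equals $p/(1-p\mu^2)$ for $K_{\sqrt p}$, and $p/(1-\mu^2)$ for the erasure channel that keeps a letter with probability $p$. For $W_{z'}$, the expression is convex in $\mu$. It is therefore at most its value at $\mu=\pm1$, which is $(e^{4z'}-1)/4=z$. This proves both claims for one letter. They extend to $n$ letters by replacing one letter at a time.

Since $Z$ is also a degraded version of $Y$, we obtain
$$I(A;Z|E)\ge I(A;W_{z'}|E)\ge I(A;W_{z'}|A^{[\lambda]}),\qquad I(X;W_{z'}|A)\le I(X;Y|A). \tag{10}$$

*3) What Eve can predict.* Let $F_t=\mathbb E[X|A,W_t]$, so that $\mathbb E[X|A^{[\lambda]},W_t]=\mathbb E[F_t|A^{[\lambda]},W_t]$. We claim that, for $b$ below a threshold independent of the code,
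$$\big\|\mathbb E[X|A^{[\lambda]},W_t]\big\|_2^2\le\lambda^k\|F_t\|_2^2+2\eta n\qquad\text{for all }t\in[0,z']. \tag{11}$$

Suppose that (11) fails at some $t$, and write $W=W_t$. Then $2\eta n\le\|F_t\|_2^2\le2n$, and $F_t$ satisfies (3). Also,
$$I(A;W)\le I(X;W)\le\tfrac t2\|X\|_2^2\le nz.$$
Take $A^*$ from Proposition 1, and put $U=(B,W,A^*)$. The chains $W-X-(B,Y)$ and $A^*-(A,B,W)-Y$, together with (9), give
$$\mathrm{KL}(P_{Y|U}\|\gamma)=\mathrm{KL}(P_{Y|B}\|\gamma)+I(Y;W|B)+I(Y;A^*|BW)\le nz\big(2+c_2\ln(2/b)\big).$$

In both models, a law with mean vector $\mu$ has relative entropy at least $\|\mu\|^2/2$ with respect to $\gamma$. Using $U-X-Y$ and $A^*-(A,W)-X$, we get
$$\mathrm{KL}(P_{Y|U}\|\gamma)\ge\tfrac y2\big\|\mathbb E[X|U]\big\|_2^2\ge\tfrac y2\big\|\mathbb E[F_t|A^*,W]\big\|_2^2\ge n\,y\eta c_3\,b^{\,k-1+\delta}.$$
Now $z=b^\kappa$ with $\kappa>k-1+\delta$, and $y$ is bounded away from zero. The last two displays are thus incompatible for small $b$. This proves (11).

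*4) End of proof.* For any $V$ such that $\xi$ is independent of $(X,V)$, the I-MMSE relation [23] states that
$$I(X;W_{z'}|V)=\frac12\int_0^{z'}\Big(\|X\|_2^2-\big\|\mathbb E[X|V,W_t]\big\|_2^2\Big)dt.$$
Apply it with $V=A^{[\lambda]}$ and with $V=A$. By (11),
$$\begin{aligned}
I(A;W_{z'}|A^{[\lambda]})&=I(X;W_{z'}|A^{[\lambda]})-I(X;W_{z'}|A)\\
&\ge\frac{1-\lambda^k}2\int_0^{z'}\|F_t\|_2^2\,dt-\eta nz'\\
&=(1-\lambda^k)\Big(\tfrac{z'}2\|X\|_2^2-I(X;W_{z'}|A)\Big)-\eta nz'.
\end{aligned}$$
Insert (9) and (10), and let $\varepsilon\to0$:
$$L\ge(1-\lambda^k)\Big(\tfrac{z'}2\big(1-\tfrac{2z}y\big)-\sigma C(z)\Big)-\eta z'.$$
Since $z'/2\sim C(z)$, this gives $\limsup\Gamma\le\lambda^k+2\eta/(1-\sigma)$. Finally, let $\eta\to0$. ∎

## V. Hybrid Coding on Blocks

For achievability, we run the hybrid scheme of [6, Thm. 3] on blocks of $M$ letters. To cover continuous alphabets, we analyze it with a likelihood encoder, as in [24]. From now on, $A,B,E,X,Y,Z$ denote blocks of $M$ letters, and $M'=\lfloor(1-\sigma)M\rfloor$.

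### A. Statement

Define a description $T$ of the source as follows. In the binary model, $T=A$. In the Gaussian model, $T$ is the image of $A$ through $K_{\sqrt s}$, where $s$ is chosen so that $C(s)-C(sb)=R$. In the regime (2), $s\to y$. In both models $I(T;A|B)=MR$, and the estimate $\mathbb E[A|T,B]$ has distortion $D$.

Let $\Xi$ be a public random vector, independent of $(A,B,E,T)$. The first $M'$ letters of $X$ are functions of $(T,\Xi)$, each with unit second moment. We call them the *analog part*. The other letters are drawn independently from $\gamma$. Put
$$\Lambda=\tfrac1M\mathrm{KL}(P_{Y|B\Xi}\|\gamma),\qquad v=\tfrac1M\big\|\mathbb E[X|E,\Xi]\big\|_2^2.$$

**Proposition 2.** *If $R=C(y)-\sigma C(z)$ and $\Lambda<\sigma C(z)$, then*
$$L\le\frac{z(1-v)}{2(1-z)}-\sigma C(z)+\Lambda.$$
*In particular, if $\Lambda=O(b^k)$ in the regime (2) with $\kappa<k$, then*
$$\Gamma\ge\frac v{1-\sigma}-o(1). \tag{12}$$

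### B. Proof

Let $V=(T,X)$. We have
$$I(V;BY|\Xi)=I(T;B)+M(C(y)-\Lambda)=I(T;A)+M(\sigma C(z)-\Lambda),$$
$$I(V;AZ|\Xi)=I(T;A)+I(X;Z|A\Xi)\ge I(T;A)+M\sigma C(z).$$
The last inequality comes from the $M-M'$ independent letters. Fix $0<R_f<M(\sigma C(z)-\Lambda)$. Choose $R_1>I(T;A)$ such that $R_1+R_f$ is below both mutual informations. We use $N$ blocks, so $n=NM$.

*1) Codebook generation.* Draw $\Xi^N$ i.i.d. Given $\Xi^N$, draw codewords $V^N(j,j_f)$ independently from $P_{V|\Xi}$, for $j\le\lceil e^{NR_1}\rceil$ and $j_f\le\lceil e^{NR_f}\rceil$. The sequence $\Xi^N$ is part of the codebook.

*2) Encoding.* Consider an ideal experiment in which $(j,j_f)$ is uniform and the source is drawn from $T^N(j,j_f)$ through $P_{A|T}$. In the actual scheme, Alice draws $j_f$ uniformly. She then draws $j$ from its ideal posterior given the source and $j_f$, arbitrarily where this is undefined, and sends $X^N(j,j_f)$.

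The soft-covering lemma [25] states that a uniformly chosen word of an i.i.d. codebook of rate above $I(T;A)$, sent through $P_{A|T}$, gives an output whose expected total variation from the i.i.d. law vanishes. Hence the total variation between the actual and ideal experiments, codebook included, vanishes as $N\to\infty$.

*3) Decoding.* In the ideal experiment, the random channel coding theorem applies. The pair $(j,j_f)$ can be recovered from $(B^N,Y^N)$, and also from $(A^N,Z^N)$, with vanishing error probability. The same therefore holds in the actual scheme. Bob applies the estimate $\mathbb E[A|T,B]$ to the decoded codeword.

*4) Distortion at Bob.* Let $\tilde X^N$ be the function $\mathbb E[X|E,\Xi]$ applied to each block. In the ideal experiment, averaged over the codebook, the blocks are i.i.d. with the design law. So the empirical distortion, the empirical power and $\frac1n\|X^N-\tilde X^N\|^2$ converge in probability to $D$, $1$ and $1-v$. This carries over to the actual scheme.

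In the Gaussian model, let Alice send zero if the empirical power exceeds $1+\varepsilon$. Let Bob output zero if his estimate has empirical power above $2$. These events have vanishing probability, and the three quantities are now uniformly integrable. They therefore converge in $L^1$. We can thus fix a sequence of codebooks along which their expectations converge and both decoding error probabilities vanish.

*5) Equivocation rate at Eve.* With the codebook fixed, $\tilde X^N$ is a function of $E^N$. Compare the law of $Z^N$ given $X^N$ with the law of the same type that has mean $\sqrt z\,\tilde X^N$. Two such single-letter laws with means $\sqrt z\,x$ and $\sqrt z\,\tilde x$ have relative entropy at most $z(x-\tilde x)^2/(2(1-z))$. For Gaussians this is an equality. For signs it follows from Taylor's formula, since the second derivative of relative entropy in the mean $\mu$ is $1/(1-\mu^2)$. Hence
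$$I(X^N;Z^N|E^N)\le\frac{nz(1-v)}{2(1-z)}+o(n).$$

The index $j_f$ is independent of the source and can be decoded from $(A^N,Z^N)$. By Fano's inequality,
$$I(X^N;Z^N|A^N)\ge I(j_f;Z^N|A^N)\ge NR_f-o(n).$$

*6) End of proof.* The leakage $I(A^N;Z^N|E^N)$ equals $I(X^N;Z^N|E^N)-I(X^N;Z^N|A^N)$. Divide by $n$, and let $R_f\uparrow M(\sigma C(z)-\Lambda)$. Then (12) follows from $C(z)\sim z/2$ and $b^k=o(z)$. ∎

## VI. Polynomial Codes for a Gaussian Source

We now prove the lower bound in Theorem 1(ii).

### A. Degrees $k\ge3$

Let $\Xi=(\Xi_1,\dots,\Xi_{M'})$ consist of tensors of order $k$ on $\mathbb R^M$ with independent standard Gaussian entries. The analog part is
$$X_i=\big\langle\Xi_i,(T/\|T\|)^{\otimes k}\big\rangle,\qquad i\le M'.$$
Polynomial encoders go back to Sourlas [26]. Gaussian random fields were proposed for encryption and wiretap coding in [27], [28], and analyzed there with the replica method. A direct moment bound suffices for our purpose.

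Given $T$, the vector $X$ is standard Gaussian. If two values of $T$ have cosine $\omega$, the corresponding values of $X_i$ have correlation $\omega^k$.

*1) Prediction by Eve.* Two conditionally independent copies of $T$ given $E$ have i.i.d. pairs of letters with correlation $s\lambda$. Their cosine $\omega_E$ tends to $s\lambda$ in probability as $M\to\infty$. Hence
$$v=\tfrac{M'}M\,\mathbb E\,\omega_E^k\longrightarrow(1-\sigma)(s\lambda)^k. \tag{13}$$

*2) Rate loss at Bob.* Let $Y'$ be the first $M'$ channel outputs. The other outputs contribute nothing to $\Lambda$. Let $q(\cdot|B,\Xi)$ be the conditional density of $Y'$ with respect to $\gamma$. Since $Y'\sim\gamma$, Jensen's inequality conditionally on $Y'$ gives
$$M\Lambda=\mathbb E\ln q(Y'|B,\Xi)\le\int\ln\mathbb E\big[q(u|B,\Xi)^2\big]\,\gamma(du).$$

Let $T,T'$ be conditionally independent copies given $B$, and let $\omega$ be their cosine. Encode both with the same $\Xi$, and send them through independent copies of Bob's channel. Given $(T,T')$, the two outputs consist of $M'$ independent standard Gaussian pairs with correlation $\varrho=y\omega^k$. Evaluating their joint density with respect to $\gamma\otimes\gamma$ at $(u,u)$ gives
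$$\mathbb E\big[q(u|B,\Xi)^2\big]=\mathbb E\Big[(1-\varrho^2)^{-M'/2}\exp\Big(\frac{\varrho\|u\|^2}{1+\varrho}\Big)\Big].$$
The right side can only increase if $\varrho$ is replaced by $|\omega|^k$. Define the increasing function
$$\phi(t)=\frac t{1+t}-\frac12\ln(1-t^2),\qquad 0\le t<1.$$
Since $t/(1+t)\le\frac12$ and $\int\big|\|u\|^2-M'\big|\,\gamma(du)\le\sqrt{2M'}$, we obtain
$$M\Lambda\le\ln\mathbb E\,e^{M'\phi(|\omega|^k)}+\sqrt M. \tag{14}$$

Two estimates are needed to bound (14). First, $\frac12\ln(1+x)\ge x/(2+x)$ for $x\ge0$, and $t^2+t^4\ge2t^3$. Hence $\frac12\ln(1+t^2+t^4)\ge t^3/(1+t^3)$. Since $1-t^6=(1-t^2)(1+t^2+t^4)$, it follows for $k\ge3$ that
$$\phi(t^k)\le\phi(t^3)\le-\tfrac12\ln(1-t^2). \tag{15}$$

Second, the density of $\omega$ on $(-1,1)$ is at most
$$\sqrt M\,(1-\omega^2)^{(M-3)/2}(1-b|\omega|)^{-M}. \tag{16}$$
To see this, suppose first that $T$ and $T'$ are independent. Then $\omega$ has density at most $\sqrt M(1-\omega^2)^{(M-3)/2}$, and is independent of $\Sigma=\|T\|^2+\|T'\|^2\sim\chi^2_{2M}$. The true letters have correlation $\beta=sb\le b$. Since $2\langle T,T'\rangle\le|\omega|\Sigma$, the likelihood ratio of the true law to the independent one is at most
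$$(1-\beta^2)^{-M/2}\exp\frac{(\beta|\omega|-\beta^2)\Sigma}{2(1-\beta^2)}.$$
Its average over $\Sigma$ is $(1-\beta^2)^{M/2}(1-\beta|\omega|)^{-M}$. This proves (16).

Now put $\omega_0=8b/\sigma$, assume $\omega_0\le\frac12$, and take $M\ge6/\sigma$. The event $|\omega|\le\omega_0$ contributes at most $e^{M\phi(\omega_0^k)}$ to the expectation in (14). For $|\omega|>\omega_0$, (15) and (16) bound the product of $e^{M'\phi(|\omega|^k)}$ and the density by
$$\sqrt M(1-\omega^2)^{(M-M'-3)/2}(1-b|\omega|)^{-M}\le\sqrt M\exp\Big(-\frac{\sigma M\omega^2}4+2Mb|\omega|\Big)\le\sqrt M.$$
Consequently,
$$\limsup_{M\to\infty}\Lambda\le\phi\big((8b/\sigma)^k\big)=O(b^k).$$

*3) End of proof.* For each $b$, choose $M$ large enough that $\Lambda=O(b^k)$ and that $v$ is within $b$ of its limit in (13). Since $s\to y$, (12) gives $\liminf\Gamma\ge(y\lambda)^k$. ∎

### B. Special Case: $k=2$

Inequality (15) fails for $k=2$, so we use a real orthogonal design instead, as in space-time coding [29]. Let $O_1,\dots,O_d$ be anticommuting real symmetric matrices of size $2^d$ with $O_i^2=I$. One such family is
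$$O_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(d-i)}.$$
For a unit vector $u\in\mathbb R^d$, the matrix $O(u)=\sum_iu_iO_i$ is orthogonal. Every diagonal entry of $O(u)O(u')$ equals $\langle u,u'\rangle$.

Take $M=d+2^d$, with $d$ so large that $M'\le2^d$. Split $T=(T_1,T_2)\in\mathbb R^d\times\mathbb R^{2^d}$. The analog part consists of the first $M'$ letters of $O(T_1/\|T_1\|)\,T_2$, and $\Xi$ is constant.

Then $X\sim\gamma$. Moreover, $X$ is unchanged by $T\mapsto-T$, so $\mathbb E[T|X]=0$. Let $h_\alpha$ be the orthonormal Hermite polynomials on $\mathbb R^M$. Bounding relative entropy by $\chi^2$-divergence gives, for fixed $d$,
$$M\Lambda\le I(X;B)\le\sum_{\alpha\ne0}(sb)^{|\alpha|}\big\|\mathbb E[h_\alpha(T)|X]\big\|_2^2\le\sum_{|\alpha|\ge2}b^{|\alpha|}=O(b^2).$$

Let $\omega_1$ be the cosine of two conditionally independent copies of $T_1$ given $E$. Then $v=\frac{M'}Ms\lambda\,\mathbb E\omega_1$. Let $b\to0$ in (12), and then $d\to\infty$, so that $\mathbb E\omega_1\to y\lambda$. We obtain $\liminf\Gamma\ge(y\lambda)^2$, which completes the proof of Theorem 1(ii). ∎

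## VII. Parity Codes for a Binary Source

### A. Construction

We need almost $M$ parities of $k$ source letters each, such that no nonempty product of them involves fewer than $k$ letters.

Let $p\ge k$ be a prime and put $M=p^2+(k-1)p$. Take $p$ so large that $M'\le p^2$. Name the source letters in a block $A_{i,j}$, for $(i,j)\in\mathbb F_p^2$, and $\bar A_{l,w}$, for $l\in[k-1]$ and $w\in\mathbb F_p$. The analog part consists of any $M'$ of the parities
$$X_{i,j}=A_{i,j}\prod_{l=1}^{k-1}\bar A_{l,\,i+lj},$$
and $\Xi$ is constant.

Two distinct lines meet in at most one point, so two distinct parities share at most one factor. Consider a product of $t\ge1$ distinct parities. It retains their $t$ private factors $A_{i,j}$. It also retains at least $(k-1)-(t-1)$ of the factors $\bar A_{l,w}$ of the first parity. It is therefore a product of at least $k$ distinct source letters.

### B. Performance

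For a product $\chi$ of $t$ distinct source letters, independence across letters gives
$$\big\|\mathbb E[\chi|B]\big\|_2^2=b^t,\qquad\big\|\mathbb E[\chi|E]\big\|_2^2=\lambda^t. \tag{17}$$
Hence $v=\frac{M'}M\lambda^k$. By data processing, the $\chi^2$ bound and Parseval's identity,
$$M\Lambda\le\mathrm{KL}(P_{X|B}\|\gamma)\le\sum_{\emptyset\ne S\subseteq[M']}\Big\|\mathbb E\Big[\prod_{i\in S}X_i\,\Big|\,B\Big]\Big\|_2^2\le2^Mb^k.$$
Let $b\to0$ in (12), and then $p\to\infty$. This gives $\liminf\Gamma\ge\lambda^k$. Together with Section IV, it proves Theorem 1(i). ∎

*Remark 2.* The binary example of [6] gives Bob erased side information. Theorems 1(i) and 2 remain true if $B$ is replaced by $A^{[b]}$, or $E$ by $A^{[\lambda]}$, or both, with $R=H(A|B)$. Achievability uses only (17), which is unchanged. In the converse, Eve was already given $A^{[\lambda]}$. For Bob, $A^{[b]}$ is less noisy than the output of $K_{\sqrt b}$, so the first bound in (9) for the former implies it for the latter.
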